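\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}

\subjclass[2020]{Primary 47A15; Secondary 30H10, 30H20.}

\begin{document}
\title[A four-term counterexample]{A four-term counterexample to the
wandering property for $z^k$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Seco proved that, for $\alpha$ near $-16$, the Dirichlet-type space
$D_\alpha$ has a $z^6$-invariant subspace without the wandering
property. We give a short proof, in which the subspace is generated
by one explicit polynomial with four terms and the verification
reduces to three inner products. The proof covers $z^k$ for every
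$k\geq 3$ and every $\alpha\leq -4$. It also shows that, for any
$k\geq 2$, the property fails in every $D_\alpha$ under a suitable
equivalent norm.
\end{abstract}

\maketitle

\section{Introduction}\label{Intro}

This note deals with closed subspaces of Dirichlet-type spaces that
are invariant under multiplication by $z^k$, and with whether they
are generated by their wandering subspaces.

\begin{defn}
For $\alpha\in\R$, put $\omega_n=(n+1)^\alpha$. The
\emph{Dirichlet-type space} $D_\alpha$ is the Hilbert space of
holomorphic functions $f(z)=\sum_{n\geq0}a_nz^n$ on the unit disc
$\D$ for which
\[
\|f\|^2=\sum_{n=0}^\infty |a_n|^2\omega_n<\infty .
\]
If $\omega$ is instead any positive sequence with
$\omega_{n+1}/\omega_n\to1$, the same formula defines the
\emph{Hardy-type space} $H^2_\omega$.
\end{defn}

The values $\alpha=-1,0,1$ give the Bergman, Hardy and Dirichlet
spaces. On every $H^2_\omega$, multiplication by $z$ is bounded, and
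by the Cauchy--Schwarz inequality so is evaluation at each point of
$\D$. We write $\{U\}_{z^k}$ for the smallest closed subspace that
contains $U$ and is invariant under multiplication by $z^k$.

\begin{defn}
A closed $z^k$-invariant subspace $M$ has the \emph{wandering
property} if $M=\{M\ominus z^kM\}_{z^k}$.
\end{defn}

For $k=1$, all invariant subspaces have this property in the Hardy
space (Beurling \cite{Beu}), in the Bergman space (Aleman, Richter
and Sundberg \cite{ARS}), and more generally in $D_\alpha$ for
$|\alpha|\leq1$ (Shimorin \cite{Shim}). It can fail in the Bergman
space $A^2_\beta$ with weight $(1-|z|^2)^\beta$: for $\beta>4$,
Hedenmalm and Zhu \cite{HZ} found subspaces $M$ for which the
function spanning $M\ominus zM$ has an extra zero. See also
\cite{NRW}. Carswell, Duren and Stessin \cite{CDS} asked about other
multipliers, including $z^k$. This led Seco to the following result
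\cite[Theorem 1.5]{Seco}.

\begin{thm}[Seco]\label{Secothm}
For some $\epsilon>0$, every space $D_\alpha$ with
$|\alpha+16|<\epsilon$ has a closed $z^6$-invariant subspace without
the wandering property.
\end{thm}

Seco's subspace has two polynomial generators, with fourteen
coefficients in all. His proof describes the elements of the
subspace, derives recurrences for the wandering vectors and imposes
five orthogonality conditions. The resulting optimization problem is
settled by evaluating seven determinants in interval arithmetic, and
a continuity argument then produces $\epsilon$.

A second proof is contained in recent work. Lin, Xu and Yu \cite{LXY}
found extra zeros in $A^2_\beta$ for every $\beta>1$, through an
asymptotic analysis of reproducing kernels. Building on this, Xu and
Yu \cite{XY} showed that all $z^k$-invariant subspaces of $A^2_\beta$
have the wandering property if and only if $-1<\beta\leq1$. They
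obtain their counterexamples from those of \cite{LXY} by means of
disc automorphisms and compact perturbations of the inner product,
and they remark that only the asymptotics of the weights matter.
Applied to the weights $(kn+1)^\alpha$, that remark gives
counterexamples in $D_\alpha$ for all $k\geq1$ and $\alpha<-2$.

Our aim is a proof of Theorem \ref{Secothm} that uses no earlier
results and can be checked by hand. It gives the following statement.

\begin{thm}\label{main}
Let $k\geq2$ and let $\alpha\in\R$ satisfy
\begin{equation}\label{range}
\left(\frac{2k+1}{k+1}\right)^{-\alpha/2}>3.
\end{equation}
Then there is a polynomial $F$ with four terms such that
$\{F\}_{z^k}\subset D_\alpha$ does not have the wandering property.
This applies whenever $k\geq3$ and $\alpha\leq-4$. In particular,
Theorem \ref{Secothm} holds with $\epsilon=12$.
\end{thm}

Theorem \ref{main} also contains \cite[Theorem 1.7]{Seco}, which
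treats $k\geq10$ and $\alpha<-(5k+700/(k-9)^2)$. The range
\eqref{range} lies inside the one that follows from \cite{LXY,XY}, so
our contribution here is the proof and the explicit example.

Two ideas are borrowed. The use of an extra zero as the obstruction
comes from \cite{HZ}. From \cite{Seco} we take the idea of spreading
a polynomial over several residue classes modulo $k$, so that inner
products of its shifts cancel and a wandering vector acquires a
factor $z^k-c$. The new point is that a single generator suffices.
Then $M\ominus z^kM$ has dimension at most one, and we only have to
exhibit one nonzero element of it. This takes one cancellation, and
all coefficients come out in closed form.

The same computation extends \cite[Corollary 1.6]{Seco} from $k\geq6$
to $k\geq2$, with one generator in place of two.

\begin{corollary}\label{coro}
Let $k\geq2$ and $F(z)=1+z+4z^k-z^{k+1}$. Every $D_\alpha$ has an
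equivalent Hilbert norm for which $\{F\}_{z^k}$ does not have the
wandering property.
\end{corollary}

Seco suggested in \cite[Section 5]{Seco} that the property should
fail whenever the weights drop sharply and often enough. One drop
turns out to be sufficient.

\begin{thm}\label{general}
Let $k\geq2$, and suppose that $\omega_p>9\,\omega_{p+k}$ for some
$p\geq k$. Then $H^2_\omega$ has a closed $z^k$-invariant subspace
without the wandering property.
\end{thm}

Section \ref{suff} contains the construction, under a condition on
four of the weights. In Section \ref{choice} we check that condition
in each of the cases above. The complete proof of Theorems
\ref{Secothm} and \ref{main} consists of Lemma \ref{key} and
Subsection \ref{promain}. Section \ref{rema} collects some comments
on the method.

\section{A sufficient condition for the wandering property to
fail}\label{suff}

We work in any space $H^2_\omega$, for instance $D_\alpha$. Fix
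$k\geq2$ and a positive integer $j$ that is not a multiple of $k$.
Put
\[
r=\sqrt{\frac{\omega_k}{\omega_{2k}}},\qquad
s=\sqrt{\frac{\omega_{k+j}}{\omega_{2k+j}}},\qquad
a=\sqrt{\frac{r}{\omega_k}},\qquad
b=\sqrt{\frac{s}{\omega_{k+j}}},
\]
and define
\begin{equation}\label{defF}
F(z)=a\,(1+rz^k)+b\,z^j(1-sz^k).
\end{equation}

\begin{lem}\label{key}
If $r-s>2$, then $M=\{F\}_{z^k}$ does not have the wandering
property.
\end{lem}

\begin{proof}
The two summands in \eqref{defF} use exponents from different residue
classes modulo $k$, so they produce no cross terms in
$\langle z^{km}F,z^{kn}F\rangle$. Hence this inner product vanishes
when $|m-n|\geq2$, and
\begin{align*}
\langle F,z^kF\rangle
 &=a^2r\,\omega_k-b^2s\,\omega_{k+j}=r^2-s^2,\\
\langle z^kF,z^kF\rangle
 &=a^2(\omega_k+r^2\omega_{2k})+b^2(\omega_{k+j}+s^2\omega_{2k+j})
 =2r+2s,\\
\langle z^kF,z^{2k}F\rangle
 &=a^2r\,\omega_{2k}-b^2s\,\omega_{2k+j}=1-1=0.
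\end{align*}
Set
\[
c=\frac{2}{r-s}\in(0,1),\qquad G=(z^k-c)F\in M.
\]
Then $\langle G,z^kF\rangle=2(r+s)-c(r^2-s^2)=0$. For $n\geq2$, both
$F$ and $z^kF$ are orthogonal to $z^{kn}F$, and hence so is $G$.
Therefore $G\in M\ominus z^kM$.

An element of $M\ominus z^kM$ that is orthogonal to $F$ is orthogonal
to $z^{kn}F$ for all $n\geq0$, so it is zero. Thus $M\ominus z^kM$
has dimension at most one, and it is spanned by $G$.

The $k$ roots of $z^k=c$ lie in $\D$, and $G$ vanishes at all of
them. Since point evaluations are bounded, so does every function in
$\{M\ominus z^kM\}_{z^k}=\{G\}_{z^k}$. But $F$ does not: as $k$ does
not divide $j$, we have $\sum_{\zeta^k=c}\zeta^j=0$, and so
\[
\sum_{\zeta^k=c}F(\zeta)=ka\,(1+rc)>0.
\]
Hence $F\in M\setminus\{M\ominus z^kM\}_{z^k}$.
\end{proof}

\section{Choices of parameters that meet the condition}\label{choice}

\subsection{Proof of the main theorem}\label{promain}

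In $D_\alpha$ we have
\[
r=\left(\frac{2k+1}{k+1}\right)^{-\alpha/2},\qquad
s=\left(\frac{2k+j+1}{k+j+1}\right)^{-\alpha/2}.
\]
Condition \eqref{range} says that $r>3$, while $s\to1$ as
$j\to\infty$. So $r-s>2$ for any sufficiently large $j$ that is not a
multiple of $k$, and Lemma \ref{key} applies. If $k\geq3$ and
$\alpha\leq-4$, then $r\geq(7/4)^2=49/16>3$, so \eqref{range} holds.
This proves Theorem \ref{main}, and with it Theorem
\ref{Secothm}.\qed

\subsection{Explicit values in Seco's case}

For $k=6$ and $\alpha=-16$ we may take $j=1$, because then
$r=(13/7)^8>141$ and $s=(7/4)^8<88$. Here $a=91^4$ and $b=112^4$.
After division by $7^4$, the generator is
\[
13^4\Bigl(1+\bigl(\tfrac{13}{7}\bigr)^8z^6\Bigr)
+16^4\,z\Bigl(1-\bigl(\tfrac74\bigr)^8z^6\Bigr).
\]

\subsection{Proof of Corollary \ref{coro}}

Since $k\geq2$, the indices $k$, $k+1$, $2k$, $2k+1$ are distinct.
Replace the corresponding weights of $D_\alpha$ by
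\[
\omega_k=4,\qquad \omega_{2k}=\tfrac14,\qquad
\omega_{k+1}=\omega_{2k+1}=1.
\]
Only finitely many weights have changed, so the new norm is
equivalent to the old one. With $j=1$ we get $r=4$ and $s=a=b=1$.
Thus \eqref{defF} is the stated polynomial, and Lemma \ref{key}
applies because $r-s=3$.\qed

\subsection{Proof for general weights}

To prove Theorem \ref{general}, put $\omega'_n=\omega_{n+p-k}$ for
$n\geq0$. For the weights $\omega'$ we have $r>3$, and $s\to1$ as
$j\to\infty$. Lemma \ref{key} therefore gives a $z^k$-invariant
subspace $M'\subset H^2_{\omega'}$ without the wandering property.
Multiplication by $z^{p-k}$ is an isometry of $H^2_{\omega'}$ into
$H^2_\omega$ that commutes with multiplication by $z^k$. Hence
$z^{p-k}M'$ is the required subspace.\qed

\section{Further remarks}\label{rema}

\begin{itemize}
\item[(1)] The coefficients in \eqref{defF} can be found as follows.
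Start from $F=a_0+a_1z^k+z^j(b_0-b_1z^k)$ with $a_i,b_i>0$. The
requirement $z^kF\perp z^{2k}F$ reads
$a_0a_1\omega_{2k}=b_0b_1\omega_{2k+j}$, and we scale $F$ so that
both sides equal $1$. Then $\langle F,z^kF\rangle=r^2-s^2$, while the
inequality between arithmetic and geometric means gives
$\|z^kF\|^2\geq2r+2s$. Our choice is the case of equality, so for
$r>s$ it minimizes
\[
c=\frac{\|z^kF\|^2}{\langle F,z^kF\rangle}.
\]
For $k=1$, a quotient of this form is known as the zero of the
optimal approximant of degree one to $1/F$; see \cite{BKLSS}.

\item[(2)] Two residue classes are needed for a polynomial example.
Suppose that all exponents of a polynomial $G\in M\ominus z^kM$ are
congruent modulo $k$, and let $g_mz^m$ and $g_dz^d$ be its lowest and
highest terms. Then
$\langle G,z^{d-m}G\rangle=g_d\overline{g_m}\,\omega_d\neq0$, which
forces $d=m$. This is why the examples in \cite{HZ,LXY,XY}, which use
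a single class, involve infinite series. It is also why the present
method does not cover $k=1$.

\item[(3)] The hypothesis $p\geq k$ in Theorem \ref{general} cannot
be dropped. Functions in $z^kM$ vanish to order at least $k$ at the
origin, so $M\ominus z^kM$ does not depend on
$\omega_0,\dots,\omega_{k-1}$; an observation of this kind is used in
\cite{GPS}. In the Hardy space the wandering property holds by the
Wold decomposition, and it therefore survives any change of these $k$
weights. On the other hand, by Theorem \ref{general}, for $k\geq2$ it
is lost once the single weight $\omega_k$ is raised above $9$.
\end{itemize}

\end{document}
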